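\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{definition}[1][Definition.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of the Data Processing Inequality\\ for Mutual Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the \emph{data processing inequality} of Case and Lutz, according to which $mdim(f(x):y) \leq mdim(x:y)$ and $Mdim(f(x):y) \leq Mdim(x:y)$ for every computable Lipschitz function $f$ on Euclidean space. The only fact about Kolmogorov complexity that the proof uses is the optimality of the universal machine. The simplification is that the working precision is never described: a crude upper bound on it, given by a unary counter, serves equally well. We also show that the argument covers general moduli of continuity, and that the cost of the counter can be lowered to any unbounded nondecreasing computable function of the precision, but not to a constant.
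\end{abstract}

\section{Introduction}

The theory of constructive dimension measures how densely algorithmic information is packed into a single sequence or a single point of Euclidean space \cite{Lutz03,AHLM07,LutMay08}. Case and Lutz \cite{CasLut15} extended this theory to pairs of points. They defined the mutual information $I_r(x:y)$ of points $x$ and $y$ at precision $r$, and from it the lower and upper \emph{mutual dimensions} $mdim(x:y)$ and $Mdim(x:y)$. These quantities have since been related to coupled randomness \cite{CasLut16} and to conditional dimension \cite{LutLut15}. They are surveyed in \cite{LutMay20}.

Computation should not create shared information. For strings this principle takes the form
\begin{equation}\label{string dpi}
I(h(v):w) \leq I(v:w) + O(1),
\end{equation}
where $h$ is computable and the constant depends only on $h$ \cite{Levi74,LiVit08}. The main theorem of \cite{CasLut15} is its Euclidean counterpart. It states that
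\begin{equation}\label{dim dpi}
mdim(f(x):y) \leq mdim(x:y), \qquad Mdim(f(x):y) \leq Mdim(x:y)
\end{equation}
whenever $f:\R^m \rightarrow \R^n$ is computable and Lipschitz.

The proof in \cite{CasLut15} takes rational points $p$ near $x$ and $q$ near $y$ that share as little information as possible, and replaces $p$ by a rational approximation of $f(p)$. That approximation depends on the precision $r$, so (\ref{string dpi}) does not apply to it. Case and Lutz therefore supply $r$ as advice. They first prove a general inequality for computation with advice, using a machine that parses three concatenated self-delimiting programs (their Lemma 6.2). They apply it to functions with a modulus of continuity and invoke the estimate $K(r) = o(r)$ (Lemma 6.3). They then pass to the limit for a general modulus (Lemma 6.4) and specialize to Lipschitz functions (Observation 6.5). Case's analogous theorem for sequences \cite{Case16} uses the same advice inequality. We know of no other proof of (\ref{dim dpi}).

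Our proof, in section 3, keeps from \cite{CasLut15} the plan of moving $p$ and leaving $q$ fixed. It departs from that proof in observing that \emph{the precision need not be known}. An approximation of $f(p)$ that is more accurate than required still lies in the required ball, and its extra digits cost nothing, because they are computed from $p$. Any $k$ with $2^k > r$ is thus as useful as $r$, and such a $k$ is small enough to be written in unary. This removes the advice inequality, the program for $r$, the estimate of $K(r)$, and the concatenation of programs. Indeed, the proof makes no use of self-delimitation and is equally valid for plain complexity. Unary prefixes are of course an old device, familiar from the construction of universal machines \cite{LiVit08}. The original proof is not long, and our claim is only to have removed steps from it. What remains is one machine, defined in one line, and one triangle inequality.

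The later sections are not needed for (\ref{dim dpi}). In section 4 we check that no generality has been lost, by obtaining the modulus and H\"{o}lder versions of the theorem from the same machine. In section 5 we show that the counter cannot simply be dropped, because the finite-precision inequality behind (\ref{dim dpi}) is false with a constant error term.

\section{Preliminaries}

Logarithms are binary, $|\pi|$ is the length of a string $\pi$, and $|x-y|$ is Euclidean distance. Rational points are identified with binary strings by a fixed computable one-to-one encoding.

As in \cite{CasLut15}, machines are self-delimiting, and $U$ is a fixed universal machine. The \emph{Kolmogorov complexity} of a string $w$ \emph{given} a string $v$ is
\[
K(w\,|\,v) = \min\{|\pi| : U(\pi,v) = w\}.
\]
We abbreviate $K(w\,|\,\lambda)$ and $U(\pi,\lambda)$, where $\lambda$ is the empty string, to $K(w)$ and $U(\pi)$. The machine $U$ is \emph{optimal} \cite{LiVit08}: every machine $M$ has a constant $c_M$ such that $M(\pi,v) = w$ implies $K(w\,|\,v) \leq |\pi| + c_M$. The \emph{mutual information} of $v$ and $w$ is
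\[
I(v:w) = K(w) - K(w\,|\,v).
\]
Since a machine can ignore its second input, the integers $I(v:w)$ are bounded below. The following minimum therefore exists.

\begin{definition}[Definition] (Case and Lutz \cite{CasLut15}).
For $x \in \R^m$, $y \in \R^t$, and $r \in \N$, let
\[
I_r(x:y) = \min\{I(p:q) : p \in \Q^m,\ q \in \Q^t,\ |p-x| < 2^{-r},\ |q-y| < 2^{-r}\}.
\]
The \emph{lower} and \emph{upper mutual dimensions} of $x$ and $y$ are
\[
mdim(x:y) = \liminf_{r \rightarrow \infty}\frac{I_r(x:y)}{r}, \qquad
Mdim(x:y) = \limsup_{r \rightarrow \infty}\frac{I_r(x:y)}{r}.
\]
\end{definition}

Both are nonnegative. Both are also finite, because $I(p:q) \leq K(q)$ and $q$ can be chosen to have $O(r)$ bits.

A function $f:\R^m \rightarrow \R^n$ is \emph{Lipschitz}, with constant $L$, if $|f(u)-f(v)| \leq L|u-v|$ for all $u,v \in \R^m$. It is \emph{computable} if one oracle machine, given any $i \in \N$ and an oracle that supplies rational approximations of a point $u$ to any requested accuracy, outputs a rational point within $2^{-i}$ of $f(u)$ \cite{Weih00}. A rational point can serve as its own approximation, so for computable $f$ we can compute $f(p)$ to any accuracy from $p \in \Q^m$.

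\section{The Data Processing Inequality}

\begin{theorem}[data processing inequality \cite{CasLut15}]\label{dpi}
Let $f:\R^m \rightarrow \R^n$ be computable and Lipschitz. For all $x \in \R^m$ and $y \in \R^t$,
\[
mdim(f(x):y) \leq mdim(x:y)
\]
and
\[
Mdim(f(x):y) \leq Mdim(x:y).
\]
\end{theorem}

\begin{proof}
Since $f$ is computable, there is a computable $h:\Q^m \times \N \rightarrow \Q^n$ with $|h(p,k) - f(p)| < 2^{-2^k}$. Define a machine $M$ by
\[
M(0^k1\pi,\,p) = U(\pi,\,h(p,k)).
\]
By optimality, $K(q\,|\,p) \leq K(q\,|\,h(p,k)) + k + 1 + c_M$ for all $p$, $q$, and $k$. Equivalently,
\begin{equation}\label{counter}
I(h(p,k):q) \leq I(p:q) + k + 1 + c_M.
\end{equation}

Fix $s \in \N$ such that $2^{s-1}$ is a Lipschitz constant for $f$. Given $r \geq 1$, let $p,q$ attain the minimum $I_{r+s}(x:y)$, and let $k = \lfloor \log r \rfloor + 1$, so that $2^k \geq r+1$. Then $|q-y| < 2^{-r}$ and
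\[
|h(p,k) - f(x)| < 2^{-2^k} + 2^{s-1}|p-x| < 2^{-r-1} + 2^{-r-1} = 2^{-r}.
\]
The pair $h(p,k),q$ therefore competes in the minimum $I_r(f(x):y)$, and (\ref{counter}) gives
\begin{equation}\label{finite}
I_r(f(x):y) \leq I_{r+s}(x:y) + \log r + 2 + c_M.
\end{equation}
Divide by $r$. Since $(r+s)/r \rightarrow 1$ and $(\log r)/r \rightarrow 0$, taking lower limits gives the first inequality and taking upper limits gives the second.
\end{proof}

\section{Other Moduli of Continuity}

Case and Lutz deduce Theorem \ref{dpi} from a more general statement, their modulus processing lemma. In this section we recover that statement from (\ref{counter}), which holds for every computable $f$.

\begin{definition}
A nondecreasing function $\mu:\N \rightarrow \N$ is a \emph{modulus} for $f:\R^m \rightarrow \R^n$ if $|f(u)-f(v)| \leq 2^{-r}$ whenever $|u-v| \leq 2^{-\mu(r)}$.
\end{definition}

\begin{lemma}[modulus processing lemma \cite{CasLut15}]\label{modulus}
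Let $f:\R^m \rightarrow \R^n$ be computable, let $\mu$ be a modulus for $f$, and assume that $\beta = \limsup_{r \rightarrow \infty}\mu(r+1)/r$ is finite. For all $x \in \R^m$ and $y \in \R^t$,
\[
mdim(f(x):y) \leq \beta\,mdim(x:y)
\]
and
\[
Mdim(f(x):y) \leq \beta\,Mdim(x:y).
\]
\end{lemma}

We do not require $\mu$ to be computable. For $\beta = \infty$ the right-hand sides are infinite or undefined, so there is nothing to prove.

\begin{proof}
Suppose that $\beta \geq 1$. Fix $\gamma > \beta$, and put $r_j = \lfloor j/\gamma \rfloor$. For large $j$ we have $1 \leq r_j \leq j$ and $\mu(r_j+1) \leq \gamma r_j \leq j$. If $p,q$ attain $I_j(x:y)$, it follows that $|q-y| < 2^{-r_j}$ and $|f(p)-f(x)| \leq 2^{-r_j-1}$. For $k = \lfloor \log r_j \rfloor + 1$ we then have $|h(p,k)-f(x)| < 2^{-r_j}$, so (\ref{counter}) gives
\[
I_{r_j}(f(x):y) \leq I_j(x:y) + \log r_j + 2 + c_M.
\]
The sequence $r_j$ is nondecreasing and takes every value in $\N$, and $j/r_j \rightarrow \gamma$. Dividing by $r_j$ and taking lower and upper limits in $j$ thus proves both inequalities with $\gamma$ in place of $\beta$. Now let $\gamma$ decrease to $\beta$.

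Suppose that $\beta < 1$. Cutting the segment from $0$ to $x$ into pieces of length at most $2^{-\mu(r+1)}$ shows that
\[
|f(x)-f(0)| \leq \big(2^{\mu(r+1)}|x| + 1\big)2^{-r-1} \rightarrow 0
\]
as $r \rightarrow \infty$. Hence $f$ is constant, and Theorem \ref{dpi} gives $Mdim(f(x):y) \leq Mdim(0:y)$. This last quantity is $0$, because $I(0:q) = O(1)$ by optimality. Both left-hand sides therefore vanish.
\end{proof}

If $|f(u)-f(v)| \leq C|u-v|^{\alpha}$ for all $u,v$, where $0 < \alpha \leq 1$, then $f$ has a modulus of the form $\lceil (r+s)/\alpha \rceil$. This yields the H\"{o}lder form of the inequality.

\begin{corollary}[\cite{CasLut15}]
If $f$ is computable and H\"{o}lder with exponent $\alpha$, then the inequalities of Lemma \ref{modulus} hold with $\beta = 1/\alpha$.
\end{corollary}

\section{The Cost of the Counter}

The error term in the original proof is $K(r) + O(1)$, and $K(r) > \log r$ for infinitely many $r$. Because our machine needs only an upper bound on $r$, the logarithm in (\ref{finite}) can be replaced by much smaller functions.

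\begin{observation}\label{slow}
Let $f:\R^m \rightarrow \R^n$ be computable and Lipschitz, and let $g:\N \rightarrow \N$ be computable, nondecreasing, and unbounded. There are $s,c \in \N$ such that, for all $x \in \R^m$, $y \in \R^t$, and $r \in \N$,
\[
I_r(f(x):y) \leq I_{r+s}(x:y) + g(r) + c.
\]
\end{observation}

\begin{proof}
In the proof of Theorem \ref{dpi}, replace $2^k$ by the computable function $e(k) = \min\{i : g(i) > k\}$, and take $k = g(r)$. Then $e(k) \geq r+1$, as that proof requires.
\end{proof}

One might hope to do without the counter by applying (\ref{string dpi}) to a single computable map on rational points. That would give Observation \ref{slow} with $g = 0$, which is false even for a translation of the line.

\begin{theorem}\label{no constant}
Let $f(u) = u + \sqrt{2}$, $x = 0$, and $y = \sqrt{2}$. Then $I_r(x:y)$ is bounded, while $I_r(f(x):y) \rightarrow \infty$ as $r \rightarrow \infty$.
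\end{theorem}

The reason is that any two sufficiently long strings share information. The idea that a large integer can be used as a time bound for approximating the halting problem comes from work of Vereshchagin \cite{Vere02} and of Bienvenu, Muchnik, Shen, and Vereshchagin \cite{BMSV12}. The next lemma applies this idea to Chaitin's halting probability \cite{Chai75}, and we claim no novelty for it.

We use the coding lemma of Levin and Chaitin in its conditional form \cite{Levi74,Chai75,LiVit08}: if $A \subseteq \{0,1\}^* \times \{0,1\}^* \times \N$ is computably enumerable and, for each $v$, the sum of $2^{-l}$ over the triples $(v,w,l) \in A$ is at most $1$, then there is a constant $c$ such that $K(w\,|\,v) \leq l + c$ for all $(v,w,l) \in A$.

\begin{lemma}\label{long strings}
For every $b \in \N$ there is a finite set $F$ of strings such that $I(v:w) \geq b$ for all $v,w \notin F$.
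\end{lemma}

\begin{proof}
Enumerate computably, without repetition, the programs $\pi_0,\pi_1,\ldots$ for which $U(\pi_i)$ halts. Let $\Omega_i = \sum_{j<i}2^{-|\pi_j|}$, which is at most $1$ by Kraft's inequality. Let $A$ consist of the triples $(v,\,U(\pi_i),\,|\pi_i|-d)$ for which $d \geq 1$ and
\begin{equation}\label{same cell}
\lfloor 4^d\Omega_i \rfloor = \lfloor 4^d\Omega_{i+1} \rfloor = \lfloor 4^d\Omega_{|v|} \rfloor.
\end{equation}
For fixed $v$ and $d$, the intervals $[\Omega_i,\Omega_{i+1})$ satisfying (\ref{same cell}) are disjoint, have lengths $2^{-|\pi_i|}$, and lie in one interval of length $4^{-d}$. Hence each has $|\pi_i| \geq 2d$, and their triples have total weight at most $2^d4^{-d} = 2^{-d}$. Summing over $d \geq 1$ shows that the coding lemma applies to $A$. Let $c \in \N$ be its constant, and take $d = b+c+1$.

The integers $\lfloor 4^d\Omega_i \rfloor$ are nondecreasing and bounded, so they are constant from some index $N$ on. Let $F$ consist of the strings shorter than $N$ and the strings $U(\pi_0),\ldots,U(\pi_{N-1})$. If $v,w \notin F$, then a shortest program for $w$ is some $\pi_i$ with $i \geq N$, and (\ref{same cell}) holds. Thus $K(w\,|\,v) \leq K(w) - d + c$, so $I(v:w) \geq b$.
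\end{proof}

\begin{proof}[Proof of Theorem \ref{no constant}]
The first assertion holds because $I(0:q) = O(1)$. For the second, let $b \in \N$ and take $F$ from Lemma \ref{long strings}. Since $\sqrt{2}$ is irrational, for all large $r$ no rational within $2^{-r}$ of $\sqrt{2}$ has its code in $F$. For these $r$ we have $I_r(\sqrt{2}:\sqrt{2}) \geq b$.
\end{proof}

\section{Conclusion}

The data processing inequality for mutual dimension follows from the optimality of the universal machine, the triangle inequality, and a unary counter. Section 5 shows that an unbounded error term, such as the counter contributes, is unavoidable at finite precision. We expect the same device to shorten other arguments in which a precision parameter is transmitted only in order to evaluate a computable function.

\end{document}
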